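# The Hasse principle for singular pairs of diagonal cubic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the non-singular Hasse principle for every pair of diagonal cubic equations in twelve variables whose coefficient matrix has a vanishing $2\times2$ minor. Under a rank condition, two disjoint vanishing minors reduce the number of variables to eleven, and three reduce it to ten. The proof combines the Hardy–Littlewood method with a second descent on cubic twists and the recent $3$-converse theorem for elliptic curves.

## 1. Introduction

Let $a_j,b_j$ $(1\le j\le s)$ be integers, and consider the equations
$$a_1x_1^3+\dots+a_sx_s^3=b_1x_1^3+\dots+b_sx_s^3=0.\tag{1.1}$$
Davenport and Lewis [15] showed that there is a non-trivial integral solution when $s\ge18$. Cook [14] lowered this bound to $17$, and Vaughan [24] to $16$. With fewer variables there may be a $7$-adic obstruction. That there is no other obstruction was proved by Baker and Brüdern [2] for $s=15$, by Brüdern [4] for $s=14$, and by Brüdern and Wooley [6] for all $s\ge13$. The last authors went on to treat $r$ equations in general position in $6r+1$ variables [8].

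Thirteen variables is the limit set by square-root cancellation in the circle method. The closest earlier work beyond this limit is [7], which treats a class of pairs in eleven variables having a block structure. We show that a single coincidence among the coefficients is enough to pass it.

A solution of (1.1) is *non-singular* if the Jacobian matrix has rank two there. We say that (1.1) satisfies the *non-singular Hasse principle* if the existence of a non-singular solution in every $\mathbb Q_p$ implies the existence of a non-trivial integral solution. The columns $(a_i,b_i)$ and $(a_j,b_j)$ are *parallel* if $a_ib_j=a_jb_i$. The projective intersection (1.1) is singular precisely when two of its columns are parallel.

**Theorem 1.** *Suppose that $s\ge12$ and that $a_ib_j=a_jb_i$ for some $i\ne j$. Then (1.1) satisfies the non-singular Hasse principle.*

No condition is placed on the remaining coefficients. Further coincidences save further variables. Let $q_0$ be the least number of non-zero terms among $ca_j+db_j$ $(1\le j\le s)$, as $(c,d)$ runs over $\mathbb Z^2\setminus\{(0,0)\}$.

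**Theorem 2.** *Suppose that $10\le s\le12$ and $q_0\ge7$, and that the columns include $13-s$ disjoint pairs of parallel columns. Then (1.1) satisfies the non-singular Hasse principle.*

Two examples explain the hypotheses. Put
$$\Psi_q(\mathbf y)=(y_1^3-2y_2^3)+q(y_3^3-2y_4^3)+q^2(y_5^3-2y_6^3).$$
The form $\Psi_7$ has non-trivial zeros in $\mathbb Q_p$ exactly when $p\ne7$. The form $\Psi_{13}$ has such zeros in $\mathbb Q_7$, but none in $\mathbb Q_{13}$. Thus the pair
$$\Psi_7(x_1,\dots,x_6)=\Psi_{13}(x_7,\dots,x_{12})=0$$
has non-trivial solutions in every $\mathbb Q_p$, but none in $\mathbb Q$. So in twelve variables the local solutions must be required to be non-singular.

Next, consider the pair
$$5x_1^3+9x_2^3+10x_3^3+12x_4^3=x_1^3+\Psi_7(x_5,\dots,x_{10})=0.$$
The first form has non-trivial zeros in every $\mathbb Q_p$ but none in $\mathbb Q$, by Cassels and Guy [12]. Also, $\Psi_7$ represents every non-zero element of every $\mathbb Q_p$. Hence this pair violates the non-singular Hasse principle. It follows that Theorem 1 is false for $s=10$, and that the condition on $q_0$ cannot be omitted from Theorem 2.

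The statement one would most like is the non-singular Hasse principle for all pairs with $s\ge11$. We do not prove it. In particular, smooth intersections in twelve variables are not covered here. Nor do we obtain the expected lower bound for the number of solutions in a box, as is done in [6, 7], because we have no control over the height of our solutions.

Two parallel columns enter (1.1) only through the value of a binary form $ax^3+by^3$. Integers $x,y$ of size $P$ give about $P^2$ values of size $P^3$. We shall see that *rational* $x,y$ give $\gg P^3/\log P$ such values, so that the two variables can do the work of three. The rational points come from the $3$-converse theorem, stated below as Lemma 1. This is the only input that is at present available just in preprint form, and Theorems 1 to 4 all depend on it.

In section 2 we state the result on binary forms, and in section 3 we prove it. Section 4 collects mean value estimates. In section 5 we formulate a general criterion and prepare the circle method, whose minor and major arcs occupy sections 6 and 7. Theorems 1 and 2 are deduced in section 8.

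We write $e(z)=e^{2\pi iz}$. Estimates involving $\varepsilon$ are asserted for each $\varepsilon>0$. Implicit constants may depend on $\varepsilon$ and on all fixed data, but not on the parameters $P$ and $Q$. A prime is called *inert* if it is congruent to $2$ modulo $3$.

## 2. Prime values of a binary diagonal form

We use the following converse to the theorem of Gross, Zagier and Kolyvagin.

**Lemma 1.** *Let $E/\mathbb Q$ be an elliptic curve with $j$-invariant $0$. If the $3^\infty$-Selmer group of $E$ has corank one, then $E(\mathbb Q)$ has rank one.*

This follows from Fan and Wan [16, Theorem 1.1] together with the theorem of Gross, Zagier and Kolyvagin. It is also a special case of [22, Theorem 1.1], for which see the exposition [9].

Our arithmetic input to the circle method is the next theorem.

**Theorem 3.** *Let $a,b$ be non-zero integers such that $a/b$ is not a rational cube. Let $\Sigma$ and $\mathcal E$ be disjoint finite sets of primes, with $\Sigma$ containing the prime factors of $3ab$. For each $p\in\Sigma$, let $\beta_p$ be a non-zero $p$-adic integer of the form $ax^3+by^3$ with $x,y\in\mathbb Q_p$.*

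*Then there exist a non-zero integer $B$ with no prime factor in $\mathcal E$, a modulus $M$ composed of primes of $\Sigma$, a reduced residue $r$ modulo $M$, and a set $\mathcal P$ of primes, with the following properties.*

(i) *For every $\ell\in\mathcal P$, the equation $ax^3+by^3=B\ell$ is soluble in rational numbers.*

(ii) *For every $p\in\Sigma$, the number $\beta_p/B$ is a $p$-adic unit congruent to $r$ modulo $M\mathbb Z_p$.*

(iii) *The set $\mathcal P$ has positive natural density in the primes and lies in the class $r$ modulo $M$. For every multiple $W$ of $M$, it is equidistributed among the reduced classes modulo $W$ that are congruent to $r$ modulo $M$.*

The plan of twisting until a Selmer group is too small to hold a counterexample to the Hasse principle is Swinnerton-Dyer's. It was applied to diagonal cubics, conditionally, by Heath-Brown [19] and Swinnerton-Dyer [23]. Colliot-Thélène and Skorobogatov [13] have recently used converse theorems to make other applications of this method unconditional.

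For us a first descent does not suffice, since inert primes dividing $a/b$ can make the relevant Selmer group arbitrarily large. We therefore also control the Cassels–Tate pairing, as Harpaz [18] did for Kummer varieties. The variation of this pairing under cubic twists was studied through Rédei symbols by Koymans and Smith [20]. Lemma 4 below is a formula of the same kind, and we prove it directly.

## 3. Varying the Cassels–Tate pairing

We first recall the classical descent (see [3, 10, 11]). When $d$ is a non-zero integer, let $E_d$ be the curve $y^2+dy=x^3$. It has good reduction at the primes not dividing $3d$. The point $(0,0)$ generates the kernel of a $3$-isogeny $\phi$.

Over a field $K$ of characteristic zero, the connecting map of the dual isogeny is a homomorphism $\delta:E_d(K)\to K^\times/K^{\times3}$, given by $\delta(x,y)=y$ when $y\ne0$. Its image contains $d$. It consists of the classes $m$ for which
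$$mX^3+m^{-1}Y^3=dZ^3\tag{3.1}$$
has a non-trivial solution in $K$.

Write $L_v(d)$ for this image when $K=\mathbb Q_v$. It depends only on $d$ modulo cubes in $\mathbb Q_v$, and is the group of unit classes when $v$ is a prime not dividing $3d$. Let $V(d)$ be the group of classes in $\mathbb Q^\times/\mathbb Q^{\times3}$ lying in every $L_v(d)$. Let $V^*(d)$ be the Selmer group of $\phi$. It consists of the characters of order dividing three that annihilate every $L_v(d)$ under local duality. There is an exact sequence
$$V^*(d)\longrightarrow\mathrm{Sel}_3(E_d)\longrightarrow V(d).\tag{3.2}$$
The image of the second map is the radical of the alternating Cassels–Tate pairing $\langle\ ,\ \rangle_d$ on $V(d)$.

**Lemma 2.** *Let $T$ be a finite set of places containing $\infty$ and the primes dividing $3d$. Let $q\notin T$ be an inert prime that is a cube in $\mathbb Q_v$ for all $v\in T$. Then*
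$$V(dq)=V(d)\oplus\langle q\rangle=V(d)\oplus\langle dq\rangle.$$

*Proof.* The local conditions for $d$ and $dq$ agree away from $q$, and the class of $q$ satisfies them. The group $\mathbb Q_q^\times/\mathbb Q_q^{\times3}$ is generated by $q$. Hence $L_q(d)$ is trivial, while $L_q(dq)$, which contains $dq$, is the whole group. This gives the first equality. The second follows because $d\in V(d)$. ∎

For the rest of this section we adopt the hypotheses of Theorem 3.

**Lemma 3.** *There is a non-zero integer $B$, whose prime factors outside $\Sigma$ are inert and do not lie in $\mathcal E$, such that the following hold with $d=abB$.*

(a) *For $p\in\Sigma$, the number $\beta_p/B$ is the cube of a $p$-adic unit. Moreover $\beta_3/B\equiv2\pmod3$.*

(b) *The space $V(d)$ has odd dimension and contains the non-trivial class $m_0=a^2b$.*

(c) *One has $V^*(d\ell)=0$ for every inert prime $\ell\notin\Sigma$ not dividing $B$.*

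*Proof.* Put $U=\prod_{p\in\Sigma}\mathbb Z_p^\times/\mathbb Z_p^{\times3}$. Since $-1$ is a cube, Dirichlet's theorem shows that each class in $U$ contains infinitely many inert primes. Choose distinct inert primes $q_1,\dots,q_t$ outside $\Sigma\cup\mathcal E$ whose classes generate $U$, the last being chosen so that
$$B=\pm q_1\cdots q_t\prod_{p\in\Sigma}p^{\operatorname{ord}_p\beta_p}$$
satisfies the first assertion of (a). By Lemma 2, we may make $\dim V(d)$ odd by including, if necessary, one more inert prime that is trivial in $U$. We then choose the sign to complete (a). This does not alter $V(d)$.

When $m=m_0$, the curve (3.1) is isomorphic to $ax^3+by^3=Bz^3$. This curve has real points. It has points over $\mathbb Q_p$ for $p\in\Sigma$ by (a), and over $\mathbb Q_{q_i}$ because $a/b$ is a cube there. At all other primes it has good reduction, and so has points. Thus $m_0\in V(d)$. This class is non-trivial because $a/b$ is not a cube.

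A cubic character cannot ramify at an inert prime. So any $\psi\in V^*(d\ell)$ is unramified outside $\Sigma$, and as a Dirichlet character it factors through $U$. Each $L_{q_i}(d\ell)$ is the whole local group, whence $\psi$ is trivial at each $q_i$. Therefore $\psi$ is trivial. ∎

Fix $B$ and $d$ as in Lemma 3. Let $T$ consist of $\infty$, the primes of $\Sigma$ and the prime factors of $B$. Let $G_T$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $T$.

Write $\mathbb F$ for $\mathbb Z/3\mathbb Z$ with trivial action. Identify $\mu_3$ with $\mathbb Z/3\mathbb Z$, acted on by the cyclotomic character $\chi$. Multiplication then gives equivariant pairings $\mu_3\times\mu_3\to\mathbb F$ and $\mathbb F\times\mu_3\to\mu_3$. The point $(0,0)$ and the Weil pairing give an exact sequence
$$0\longrightarrow\mathbb F\longrightarrow E_d[3]\overset{\pi}{\longrightarrow}\mu_3\longrightarrow0.$$

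The localisation map
$$H^2(G_T,\mathbb F)\longrightarrow\bigoplus_{v\in T}H^2(\mathbb Q_v,\mathbb F)\tag{3.3}$$
is injective. Indeed, by Poitou–Tate duality [21, Theorem I.4.10], its kernel is dual to the group of $T$-units modulo cubes that are local cubes throughout $T$. This group is trivial, as one sees by considering valuations. The same holds for any larger finite set of places.

Choose a basis $m_1,\dots,m_n$ of $V(d)$, and let $\kappa_i:G_T\to\mu_3$ be Kummer cocycles for the $m_i$. Each $\kappa_i$ has local lifts to $E_d[3]$. By (3.3) it therefore has a lift to a cocycle $\xi_i:G_T\to E_d[3]$.

For $v\in T$, choose a point $R_v\in E_d(\mathbb Q_v)$ whose Kummer class in $H^1(\mathbb Q_v,E_d[3])$ projects to $\kappa_i$. The difference between $\xi_i$ and this Kummer class comes from some $\psi_v\in H^1(\mathbb Q_v,\mathbb F)$. By definition [3, §1.1],
$$\langle m_i,m_j\rangle_d=\sum_{v\in T}\operatorname{inv}_v(\psi_v\cup\kappa_j).\tag{3.4}$$
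The places outside $T$ contribute nothing, all classes there being unramified. We regard local invariants as elements of $\mathbb F$.

We claim that each $\kappa_i\cup\kappa_j$ is locally trivial. If $\mu_3\not\subset\mathbb Q_v$, then $H^2(\mathbb Q_v,\mathbb F)=0$. Otherwise $v$ is a prime $p\equiv1\pmod3$. Over $\mathbb Q_p$, both $\phi$ and its dual are then multiplication by $\sqrt{-3}$, up to isomorphism. So $L_p(d)$ and its annihilator have the same order, which must be $3$. A line is isotropic for the cup product, and the claim follows.

By (3.3), there are therefore continuous cochains $\eta_{ij}:G_T\to\mathbb F$ $(i<j)$ with $\partial\eta_{ij}=\kappa_i\cup\kappa_j$. Explicitly,
$$\begin{aligned}\kappa_i(\sigma\tau)&=\kappa_i(\sigma)+\chi(\sigma)\kappa_i(\tau),\\ \eta_{ij}(\sigma\tau)&=\eta_{ij}(\sigma)+\eta_{ij}(\tau)-\chi(\sigma)\kappa_i(\sigma)\kappa_j(\tau).\end{aligned}\tag{3.5}$$
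Thus $\chi$, the $\kappa_i$ and the $\eta_{ij}$ together define a homomorphism to a finite group. Let $\Omega_0$ be the field it cuts out, which is a $3$-extension of $\mathbb Q(\mu_3)$.

The maximal abelian subfield of $\Omega_0$ is unramified at inert primes. It therefore lies in $\mathbb Q(\mu_M)$ for some $M$ composed of primes of $\Sigma$. We take $M$ divisible by $9$ and by every prime of $\Sigma$, and define $r$ modulo $M$ by Theorem 3(ii). Put $\Omega=\Omega_0(\mu_M)$. Its maximal abelian subfield is $\mathbb Q(\mu_M)$.

**Lemma 4.** *There is a constant $c_0=\pm1$ with the following property. Suppose that $\sigma\in\operatorname{Gal}(\Omega/\mathbb Q)$ acts on $\mu_M$ as the $r$-th power, and that $\kappa_i(\sigma)=0$ for all $i$. Let $\ell\notin T$ be a prime having $\sigma$ as a Frobenius element. Then $\ell$ is inert, $V(d\ell)=V(d)\oplus\langle d\ell\rangle$, and*
$$\langle m_i,m_j\rangle_{d\ell}=\langle m_i,m_j\rangle_d+c_0\,\eta_{ij}(\sigma)\qquad(i<j).$$

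*Proof.* We have $\ell\equiv r\pmod M$. By Lemma 3(a), the prime $\ell$ is inert and is a cube at each prime of $\Sigma$. It is automatically a cube at the other places of $T$. So Lemma 2 applies.

Fix a cube root $\theta$ of $\ell$, with Kummer cocycle $\lambda$. We identify $E_d[3]$ with $E_{d\ell}[3]$ through the isomorphism $\iota(x,y)=(\theta^2x,\ell y)$. This respects the subgroup $\mathbb F$ and the projection $\pi$. It twists the action of a Galois element $\tau$ by the automorphism $(x,y)\mapsto(\zeta x,y)$, where $\zeta=\tau(\theta^2)/\theta^2$.

If $\omega$ is such an automorphism of order three, then $\omega-1$ has kernel and image $\mathbb F$ on $E_d[3]$. The twisted action is therefore
$$\tau*R=\tau R+c\,\lambda(\tau)\,\pi(\tau R),$$
where $c=\pm1$ is independent of $\ell$.

Let $\xi_i'$ be a cocycle on $G_{T\cup\{\ell\}}$ that lifts $\kappa_i$ to $E_{d\ell}[3]$. Then $\nu=\xi_i'-\xi_i$ takes values in $\mathbb F$. Comparing the two cocycle relations gives $\partial\nu=-c\,\lambda\cup\kappa_i$. Hence
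$$z=\nu\cup\kappa_j-c\,\lambda\cup\eta_{ij}$$
is a $2$-cocycle on $G_{T\cup\{\ell\}}$ with values in $\mu_3$. The sum of its local invariants over $T\cup\{\ell\}$ is zero.

For $v\in T$, choose a decomposition group that fixes $\theta$. On this group $\lambda$ vanishes, $\nu$ is a homomorphism, and $\iota$ is equivariant. In the formula (3.4) for $d\ell$ we may therefore use the point $\iota R_v$, and then $\psi_v$ is replaced by $\psi_v+\nu$. The new place $\ell$ contributes nothing to that formula, since $m_j$ is a cube in $\mathbb Q_\ell$. Consequently
$$\langle m_i,m_j\rangle_{d\ell}-\langle m_i,m_j\rangle_d=\sum_{v\in T}\operatorname{inv}_v(\nu\cup\kappa_j)=\sum_{v\in T}\operatorname{inv}_vz=-\operatorname{inv}_\ell z.$$

At $\ell$, choose a decomposition group whose Frobenius element in $\Omega$ is $\sigma$. There $\kappa_i$ and $\kappa_j$ vanish, and $\eta_{ij}$ is an unramified character. Thus $z=-c\,\lambda\cup\eta_{ij}$ on this group. By local class field theory, $\operatorname{inv}_\ell(\lambda\cup\eta_{ij})$ equals $\eta_{ij}(\sigma)$ up to a universal sign. The lemma follows. ∎

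*The proof of Theorem 3.* We first show that the values $\eta_{ij}(\sigma)$ in Lemma 4 can be prescribed freely.

Let $H=\operatorname{Gal}(\Omega/\mathbb Q(\mu_M))$. The homomorphism $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_n):H\to\mathbb F^n$ is surjective, since otherwise some rational non-cube would have a cube root in $\mathbb Q(\mu_M)$. Hence there is an element $\sigma$ that acts on $\mu_M$ as the $r$-th power and has $\boldsymbol\kappa(\sigma)=0$.

If $\tau,\tau'\in H$, then (3.5) shows that $\gamma=\tau\tau'\tau^{-1}\tau'^{-1}$ satisfies
$$\boldsymbol\kappa(\gamma)=0,\qquad\eta_{ij}(\gamma)=\kappa_i(\tau')\kappa_j(\tau)-\kappa_i(\tau)\kappa_j(\tau').$$
Also $\eta_{ij}(\gamma\sigma)=\eta_{ij}(\gamma)+\eta_{ij}(\sigma)$. Taking $\boldsymbol\kappa(\tau)$ and $\boldsymbol\kappa(\tau')$ to be coordinate vectors, we can alter any one value $\eta_{ij}(\sigma)$ without changing the others.

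Since $n$ is odd, $V(d)$ carries an alternating form with radical $\langle m_0\rangle$. Choose $\sigma$ so that the pairing $\langle\ ,\ \rangle_{d\ell}$ of Lemma 4 restricts to this form on $V(d)$. Let $\mathcal P$ be the set of primes $\ell\notin T$ having $\sigma$ as a Frobenius element. Property (ii) holds by the definition of $r$. Property (iii) follows from Chebotarev's theorem, because $\Omega\cap\mathbb Q(\mu_W)=\mathbb Q(\mu_M)$ whenever $M\mid W$.

Let $\ell\in\mathcal P$ and $E=E_{d\ell}$. The class $d\ell$ comes from a rational point, and so lies in the radical of the pairing on $V(d\ell)$. That radical is therefore $\langle m_0,d\ell\rangle$. By (3.2) and Lemma 3(c), the group $\mathrm{Sel}_3(E)$ maps isomorphically onto it, and has dimension two. Since $E(\mathbb Q)[3]$ has order three,
$$\operatorname{rank}E(\mathbb Q)+\dim\text{Ш}(E)[3]=1.$$

The quotient of $\text{Ш}(E)[3^\infty]$ by its maximal divisible subgroup has even $3$-rank [11], and hence vanishes. So the $3^\infty$-Selmer group of $E$ has corank one. By Lemma 1 the rank of $E(\mathbb Q)$ is one, and $\text{Ш}(E)[3]=0$.

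It follows that $m_0\in\delta(E(\mathbb Q))$. By (3.1), the curve $ax^3+by^3=B\ell z^3$ has a rational point. At this point $z\ne0$, because $a/b$ is not a cube. This proves (i). ∎

## 4. Mean value estimates

Let $P$ be large, and let $\eta$ be a small fixed positive number. Let $\mathcal A$ be the set of natural numbers up to $P$ with no prime factor exceeding $P^\eta$. For any set $\mathcal P$ of primes, define the normalised sums
$$S(\alpha)=P^{-3}\sum_{\substack{\ell\in\mathcal P\\ \ell\le P^3}}(\log\ell)\,e(\alpha\ell),\qquad f(\alpha)=P^{-1}\sum_{1\le x\le P}e(\alpha x^3),\qquad h(\alpha)=P^{-1}\sum_{x\in\mathcal A}e(\alpha x^3).$$
All three are $O(1)$. We normalise integrals by writing
$$\|F\|_t=\Big(P^3\int_0^1|F(\alpha)|^t\,d\alpha\Big)^{1/t},\qquad J(\Phi)=P^6\iint_{[0,1)^2}\Phi(\boldsymbol\alpha)\,d\boldsymbol\alpha,$$
and $\|F\|_\infty$ denotes the supremum norm. Linear forms in $\boldsymbol\alpha\in\mathbb R^2$ are always non-zero with integral coefficients. Two such forms are *equivalent* if they are proportional.

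Let $\mathfrak M$ be the set of real $\alpha$ such that $|q\alpha-a|\le P^{-9/4}$ for some coprime integers $a,q$ with $1\le q\le P^{3/4}$. Put $f^\sharp=f1_{\mathfrak M}$ and $f^\flat=f-f^\sharp$.

**Lemma 5.** *There is a number $\xi<1/4$ such that, for sufficiently small $\eta$, the following hold.*

(i) $\|h\|_6^6\ll P^\xi$, *and* $\|h\|_t\ll1$ *for* $t\ge77/10$.

(ii) $\|S\|_2\ll P^\varepsilon$, *and* $\|S\|_t\ll1$ *for* $t>2$.

(iii) $\|f^\flat\|_\infty\ll P^{-1/4+\varepsilon}$. *Also* $\|f^\sharp\|_4\ll P^\varepsilon$, *and* $\|f^\sharp\|_t\ll1$ *for* $t>4$.

(iv) *If $\Lambda_1,\Lambda_2,\Lambda_3$ are pairwise inequivalent, then* $J\big(|h(\Lambda_1)^5h(\Lambda_2)^5f(\Lambda_3)^2|\big)\ll P^\xi$.

*Proof.* Take $\xi$ slightly larger than $(\sqrt{2833}-43)/41=0.2494\ldots$. The estimates in (i) are due to Wooley [27] and to Brüdern and Wooley [5, Theorem 2]; see [6, Lemmata 1 and 10].

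The first estimate in (ii) is Parseval's identity. The second is the restriction estimate for the primes, due to Bourgain and Green, which holds with arbitrary bounded coefficients; see [17, Proposition 4.2].

Part (iv) is [6, Theorem 3] with $\mathcal B=[1,P]\cap\mathbb Z$, after the change of variables used there to prove Theorem 4.

The first estimate in (iii) is [25, Lemma 1]. On $\mathfrak M$ one has
$$f(a/q+\gamma)\ll\kappa(q)(1+P^3|\gamma|)^{-1/3}+P^{-5/8+\varepsilon},$$
by [26, Chapter 4]. Here $\kappa$ is the multiplicative function taking the values $p^{-l}$, $2p^{-l-1/2}$ and $p^{-l-1}$ at $p^{3l}$, $p^{3l+1}$ and $p^{3l+2}$ respectively. The sum $\sum_{q\le P}q\kappa(q)^t$ is $O(P^\varepsilon)$ for $t=4$ and $O(1)$ for $t>4$. The set $\mathfrak M\cap[0,1)$ has measure $O(P^{-3/2})$. The remaining estimates follow on integrating. ∎

Put $I(t)=\int_0^1e(tx^3)\,dx$ and $C(q,a)=q^{-1}\sum_{x=1}^qe(ax^3/q)$. Let $\mathfrak K(Q)$ be the set of reals within $QP^{-3}$ of a fraction with denominator at most $Q$.

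**Lemma 6.** *There is a number $\rho=\rho(\eta)>0$ such that, for fixed $q$ and bounded $t$, one has*
$$f(a/q+tP^{-3})=C(q,a)I(t)+o(1),\qquad h(a/q+tP^{-3})=\rho\,C(q,a)I(t)+o(1)$$
*as $P\to\infty$. Moreover, for fixed $Q$ and large $P$, one has $|f(\alpha)|+|h(\alpha)|\ll Q^{-1/3}$ whenever $\alpha\notin\mathfrak K(Q)$.*

*Proof.* Put $L=(\log P)^{1/100}$. On $\mathfrak K(L)$ the two approximations hold with error $O((\log P)^{-1/2})$, by [26, Theorem 4.1] and [6, (7.2)]. Outside $\mathfrak K(L)$, both sums are $o(1)$ uniformly. For $f$ this is classical. For $h$ it follows from [5, Lemmata 2.2 and 4.4], as recorded in the proof of [6, Lemma 10]. It remains to recall that $C(q,a)\ll q^{-1/3}$ when $(a,q)=1$, and that $I(t)\ll(1+|t|)^{-1/3}$. ∎

We combine these estimates through a standard inequality of Brascamp–Lieb type.

**Lemma 7.** *Let $F_1,\dots,F_n$ be bounded measurable functions of period one, and let $\Lambda_1,\dots,\Lambda_n$ be linear forms. Suppose that the weights $\theta_j\ge0$ have sum $2$, and have sum at most $1$ over each equivalence class of forms. Then*
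$$J\Big(\prod_j|F_j(\Lambda_j)|\Big)\le\prod_j\|F_j\|_{1/\theta_j}.$$

*Proof.* Factors of weight zero are bounded by their supremum and removed. Partition $[0,2)$ into half-open intervals of lengths $\theta_j$, placing those from each class consecutively. Let $\lambda_{ij}$ be the measure of the set of $t\in[0,1)$ for which $t$ lies in the $i$-th interval and $t+1$ in the $j$-th. Then $\sum\lambda_{ij}=1$, and $\lambda_{ij}=0$ when $\Lambda_i$ and $\Lambda_j$ are equivalent. Also
$$\prod_j|F_j(\Lambda_j)|=\prod_{i,j}\Big(|F_i(\Lambda_i)|^{1/\theta_i}|F_j(\Lambda_j)|^{1/\theta_j}\Big)^{\lambda_{ij}}.$$
Apply Hölder's inequality. Each resulting integral factorises, since a pair of inequivalent forms defines a measure-preserving map of the torus. ∎

The following observation helps in choosing weights. If non-negative numbers $x_1,\dots,x_m$ have sum at least $2$, and still have sum at least $1$ when any one of them is omitted, then
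$$\sum_i\min\{1,x_i\}\ge2.\tag{4.1}$$

## 5. Replacing pairs of cubes by primes

Suppose that no column of (1.1) is zero, so that the columns fall into classes of parallel columns. Suppose also that $u$ disjoint pairs of parallel columns have been *marked*. The other $k=s-2u$ columns are called *free*. We give *mass* $3$ to each marked pair and mass $1$ to each free column.

**Theorem 4.** *Suppose that $s\ge10$ and $1\le u\le3$, and that the following conditions hold.*

(a) *The total mass $s+u$ is at least $13$.*

(b) *Outside each class there are at least six columns, of total mass at least $7$.*

(c) *The free columns are not all parallel. If $u=1$, then $s=12$ and no two free columns are parallel.*

*Then (1.1) satisfies the non-singular Hasse principle.*

The proof occupies this section and the next two. Assume that there is a non-singular solution in every $\mathbb Q_p$. Write the $i$-th marked pair as $A_i\mathbf e_i$, $A_i'\mathbf e_i$, with $\mathbf e_i\in\mathbb Z^2$ primitive, and write the free columns as $\mathbf v_1,\dots,\mathbf v_k$. The system becomes
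$$\sum_{i=1}^u(A_iy_i^3+A_i'y_i'^3)\mathbf e_i+\sum_{j=1}^kx_j^3\mathbf v_j=\mathbf 0.\tag{5.1}$$
If some $A_i/A_i'$ is a cube, there is an obvious non-trivial solution. We assume that this is not so.

Let $\Sigma$ be the set of primes up to $p_0$. Here $p_0$ exceeds the absolute values of all entries and all minors of the coefficient matrix, and is sufficiently large in terms of $s$.

For each $p\in\Sigma$ there is a solution of (5.1) in $\mathbb Z_p$ for which all $x_j$, and all the numbers
$$\beta_{i,p}=A_iy_i^3+A_i'y_i'^3,$$
are non-zero. To see this, start from a non-singular solution. It has two non-zero coordinates belonging to non-parallel columns. By the implicit function theorem, the other coordinates may be varied freely in small neighbourhoods. The vectors of cubes so obtained are Zariski dense in the solution space of the underlying linear system. By (b), none of the linear forms that we wish to be non-zero vanishes identically on that space. Finally, we rescale to make the solution integral.

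Apply Theorem 3 to each marked pair in turn, with the numbers $\beta_{i,p}$. We obtain data $B_i,M_i,r_i,\mathcal P_i$. By a suitable choice of $\mathcal E$ at each step, we arrange that no prime outside $\Sigma$ divides two of the $B_i$. Put $\mathbf w_i=B_i\mathbf e_i$. By Theorem 3(i), it suffices to solve
$$\sum_{i=1}^uz_i\mathbf w_i+\sum_{j=1}^kx_j^3\mathbf v_j=\mathbf 0\tag{5.2}$$
with $z_i\in\mathcal P_i$ and $x_j\in\mathbb N$. Such a solution gives a non-trivial rational solution of (5.1), and hence an integral one.

The free columns span $\mathbb R^2$. So, by (b), the system (5.2) has a real solution with all $z_i>0$ and all $x_j\ne0$. Replacing some $\mathbf v_j$ by $-\mathbf v_j$ and rescaling, we may suppose that there is a real solution in $(0,1)^{u+k}$.

Put $\Gamma_i=\mathbf w_i\cdot\boldsymbol\alpha$ and $\Lambda_j=\mathbf v_j\cdot\boldsymbol\alpha$. Let $S_i$ be the sum $S$ formed with $\mathcal P_i$. We attach a sum $F_j$ to each free column as follows.

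- If $u\ge2$, take $F_1=f$, and $F_j=h$ for $j\ge2$. When all the marked pairs lie in one class, label the columns so that $\mathbf v_1$ lies outside that class.
- If $u=1$, label the columns so that none of $\mathbf v_2,\dots,\mathbf v_{10}$ is parallel to $\mathbf w_1$. Take $F_1=F_2=f$, and $F_j=h$ for $j\ge3$.

Now define
$$\Phi(\boldsymbol\alpha)=\prod_{i=1}^uS_i(\Gamma_i)\prod_{j=1}^kF_j(\Lambda_j).$$
By orthogonality, Theorem 4 follows once we show that $J(\Phi)\ne0$ for large $P$.

Let $Q$ be a large fixed integer, and put $W=Q!$. The major arcs $\mathfrak N$ consist of the points $\boldsymbol\alpha$ whose coordinates are both within $QP^{-3}$ of fractions with denominator $W$. Let $\mathfrak n$ be the complement of $\mathfrak N$. We shall find positive numbers $\varrho$ and $c_1$, independent of $Q$, such that for all large $Q$ one has
$$\limsup_{P\to\infty}J(|\Phi|1_{\mathfrak n})\ll Q^{-\varrho}\tag{5.3}$$
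and
$$\lim_{P\to\infty}J(\Phi1_{\mathfrak N})\ge c_1.\tag{5.4}$$
Together these prove Theorem 4.

## 6. The minor arcs

Let $\Phi^\sharp$ be obtained from $\Phi$ by replacing each factor $f$ with $f^\sharp$. We abbreviate $f(\Lambda_j)$ to $f_j$, and similarly for the other sums.

**Lemma 8.** *One has $J(|\Phi-\Phi^\sharp|)\ll P^{\xi-1/4+\varepsilon}$.*

*Proof.* By Lemma 5, for $0\le\theta\le1/6$ we have $\|h\|_{1/\theta}\ll P^{\xi\theta}$. For $0\le\theta\le1/2$ we have $\|S_i\|_{1/\theta}\ll P^\varepsilon$.

Suppose first that $u\ge2$. Then $\Phi-\Phi^\sharp$ is the product of $f_1^\flat$ and the remaining factors of $\Phi$. These remaining factors have total mass at least $12$, and mass at least $6$ outside each class.

Give weight $1/2$ to each of $S_1$ and $S_2$. By (4.1), we can assign weights to the other remaining factors, each at most one sixth of the corresponding mass, so that Lemma 7 applies. The factors $h$ then have total weight at most $1$. Hence
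$$J(|\Phi-\Phi^\sharp|)\ll\|f^\flat\|_\infty P^{\xi+\varepsilon},$$
and the lemma follows from Lemma 5(iii).

Now suppose that $u=1$, and write
$$f_1f_2-f_1^\sharp f_2^\sharp=f_1^\flat f_2+f_1^\sharp f_2^\flat.$$
For the first term, Schwarz's inequality gives
$$J(|S_1f_2h_3\cdots h_{10}|)^2\le J(|S_1h_3h_4h_5|^2)\,J(|f_2h_6\cdots h_{10}|^2).\tag{6.1}$$
The first factor on the right is at most $\|S_1\|_2^2\|h\|_6^6\ll P^{\xi+\varepsilon}$, by Lemma 7. For the second, the arithmetic–geometric mean inequality gives
$$|h_6\cdots h_{10}|^2\le\sum_{6\le i<j\le10}|h_ih_j|^5.$$
So the second factor is $O(P^\xi)$ by Lemma 5(iv). Together with the bound for $\|f^\flat\|_\infty$, this shows that the term $f_1^\flat f_2$ contributes $O(P^{\xi-1/4+\varepsilon})$.

For the term $f_1^\sharp f_2^\flat$, apply Lemma 7 with weight $1/2$ on $S_1$, weight $1/4$ on $f_1^\sharp$, weight $1/6$ on six of the factors $h$, and weight $1/8$ on the other two. No class has weight exceeding $3/4$. By Lemma 5, the contribution is
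$$\ll\|f^\flat\|_\infty\|S_1\|_2\|f^\sharp\|_4\|h\|_6^6\|h\|_8^2\ll P^{\xi-1/4+\varepsilon}.\qquad∎$$

**Lemma 9.** *For some $\varrho>0$, one has $J(|\Phi^\sharp|1_{\mathfrak n})\ll Q^{-\varrho}$ when $P$ is large in terms of $Q$.*

*Proof.* Give the factors $S_i$, $f^\sharp$ and $h$ the *capacities* $1/2$, $1/4$ and $10/77$ respectively. By Lemma 5, a factor $F$ satisfies $\|F\|_{1/\theta}\ll1$ whenever $\theta$ is less than its capacity.

The total capacity exceeds $2$. Indeed, by (a), for $u=1,2,3$ it is at least
$$1+\tfrac{80}{77},\qquad\tfrac54+\tfrac{60}{77},\qquad\tfrac74+\tfrac{30}{77}$$
respectively.

The capacity outside each class exceeds $1$. When $u=1$ this is clear, since no class has capacity above $3/4$. When $u\ge2$, let $m$ be the number of marked pairs outside the class. By (b), there are at least $7-3m$ free columns outside it. For $m=1,2,3$, the capacity outside is therefore at least
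$$\tfrac12+\tfrac{40}{77},\qquad1+\tfrac{10}{77},\qquad\tfrac32$$
respectively. If $m=0$, then $\mathbf v_1$ lies outside the class, and the capacity outside is at least $\frac14+\frac{60}{77}$. Each of these four numbers exceeds $1$.

These strict inequalities persist when all capacities are reduced slightly. By (4.1), we may therefore choose positive weights satisfying the hypotheses of Lemma 7, each strictly less than the corresponding capacity.

Fix two inequivalent forms $\Lambda$ and $\Lambda'$ among the $\Lambda_j$. If both lie in $\mathfrak K(Y)$, then $\boldsymbol\alpha$ is within $O(YP^{-3})$ of a rational point with denominator $O(Y^2)$. Thus $\boldsymbol\alpha\in\mathfrak N$, provided that $Y$ is a sufficiently small multiple of $Q^{1/2}$. By Lemma 6, at each point of $\mathfrak n$ one of the two corresponding factors of $\Phi^\sharp$ is therefore $O(Q^{-1/6})$.

Let $F$ be one of these two factors, with weight $\theta$. Let $F^*$ be its restriction to the set where it satisfies this bound. Choose $t<1/\theta$ such that $1/t$ is less than the capacity of $F$. Then
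$$\|F^*\|_{1/\theta}\ll Q^{-(1-\theta t)/6}\|F\|_t^{\theta t}\ll Q^{-(1-\theta t)/6}.$$
We apply Lemma 7 twice, with $F^*$ in place of $F$ for each of the two factors, and the lemma follows. ∎

Since $\xi<1/4$, Lemmata 8 and 9 prove (5.3).

## 7. The major arcs

Take $Q$ so large that every $M_i$ divides $W$. Let $\mathcal Z_i$ be the set of reduced classes modulo $W$ that are congruent to $r_i$ modulo $M_i$. Let $\delta_i>0$ be the density of $\mathcal P_i$ in the primes, and put $I_1(t)=\int_0^1e(tz)\,dz$. By Theorem 3(iii) and partial summation, for bounded $t$ we have
$$S_i(a/W+tP^{-3})=\frac{\delta_i\,I_1(t)}{|\mathcal Z_i|}\sum_{z\in\mathcal Z_i}e(az/W)+o(1).$$
Combining this with Lemma 6 and integrating over $\mathfrak N$, we obtain
$$\lim_{P\to\infty}J(\Phi1_{\mathfrak N})=c_2\,\mathfrak S(W)\,\mathfrak J(Q),\tag{7.1}$$
where $c_2>0$ is independent of $Q$. Here
$$\mathfrak J(Q)=\iint_{[-Q,Q]^2}\prod_{i=1}^uI_1(\mathbf w_i\cdot\mathbf t)\prod_{j=1}^kI(\mathbf v_j\cdot\mathbf t)\,d\mathbf t,$$
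and $\mathfrak S(W)$ is $W^2$ times the proportion of points
$$(\mathbf z,\mathbf x)\in\mathcal Z_1\times\dots\times\mathcal Z_u\times(\mathbb Z/W\mathbb Z)^k$$
that satisfy (5.2) modulo $W$.

**Lemma 10.** *The integral $\mathfrak J(Q)$ tends to a positive limit as $Q\to\infty$.*

*Proof.* We have $I_1(t)\ll(1+|t|)^{-1}$ and $I(t)\ll(1+|t|)^{-1/3}$. For any $\mathbf t$, all the linear forms outside a suitable class are $\gg|\mathbf t|$ in absolute value. By (b), the integrand is therefore $O((1+|\mathbf t|)^{-7/3})$, and the integral over $\mathbb R^2$ converges absolutely.

By Fourier inversion, its value is the continuous density at $\mathbf 0$ of the image of Lebesgue measure on $(0,1)^{u+k}$ under the left hand side of (5.2). The system has a solution in this open cube, and its Jacobian has rank two there. Hence the density is positive. ∎

**Lemma 11.** *One has $\mathfrak S(W)\gg1$ uniformly for large $Q$.*

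*Proof.* By the Chinese remainder theorem, $\mathfrak S(W)=\prod_{p\le Q}\mathfrak S_p$, where $\mathfrak S_p$ is the corresponding density modulo the exact power of $p$ dividing $W$.

Let $p\in\Sigma$. The solution chosen in section 5 gives a solution of (5.2) in $\mathbb Z_p$ with $z_i=\beta_{i,p}/B_i$. By Theorem 3(ii), each $z_i$ is a unit in the prescribed class modulo $M_i$. The solution is non-singular, since all $x_j$ are non-zero and the free columns are not all parallel. Hensel's lemma now gives a positive lower bound for $\mathfrak S_p$ that is independent of $Q$.

Let $p\notin\Sigma$. Then the $z_i$ run over all units, the columns are non-zero modulo $p$, and distinct classes remain distinct modulo $p$. By Hensel's lemma, $\mathfrak S_p$ is at least $p^2$ times the proportion of points of $(\mathbb F_p^\times)^u\times\mathbb F_p^k$ that are non-singular solutions of (5.2). The same quantity for all solutions is
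$$\sum_{\mathbf t\in\mathbb F_p^2}\ \prod_{i=1}^u\Big(\frac1{p-1}\sum_{z=1}^{p-1}e\big(z\,\mathbf w_i\cdot\mathbf t/p\big)\Big)\prod_{j=1}^kC(p,\mathbf v_j\cdot\mathbf t).\tag{7.2}$$
The term $\mathbf t=\mathbf 0$ equals $1$. A factor with non-zero argument is $O(p^{-1})$ for a marked pair, and $O(p^{-1/2})$ for a free column. Thus each column of the original system saves $p^{-1/2}$.

Suppose that $p\nmid B_1\cdots B_u$. There are $O(p)$ non-zero vectors $\mathbf t$ orthogonal to some class, and by (b) each contributes $O(p^{-3})$. Every other non-zero $\mathbf t$ contributes $O(p^{-5})$, since $s\ge10$. So (7.2) is $1+O(p^{-2})$.

At a singular solution, some class contains all the marked pairs, and $x_j=0$ for every free column outside that class. This forces at least six of the $x_j$ to vanish. Discarding these solutions changes (7.2) by $O(p^{-4})$. Hence $\mathfrak S_p\ge1-O(p^{-2})$.

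If instead $p$ divides some $B_i$, then it divides just one, and only the two columns of that pair are lost from the argument. The sum (7.2) is then $1+O(p^{-1})$, and a singular solution has at least four of the $x_j$ equal to zero. Hence $\mathfrak S_p\ge1-O(p^{-1})$.

The implicit constants in these estimates depend only on $s$. Since $p_0$ is large, we have $\mathfrak S_p\ge1/2$ for all $p\notin\Sigma$. Only finitely many primes divide $B_1\cdots B_u$, and the lemma follows. ∎

The lower bound (5.4) follows from (7.1) and Lemmata 10 and 11. This completes the proof of Theorem 4.

## 8. The final deductions

If a column of (1.1) is zero, there is an obvious non-trivial solution. We assume from now on that no column is zero.

*The proof of Theorem 2.* When $s=10$ or $11$, mark $u=13-s$ disjoint parallel pairs. When $s=12$, mark two disjoint parallel pairs if this is possible, and otherwise mark one. In the last case, no two free columns are parallel.

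Condition (a) of Theorem 4 holds in every case. Condition (b) holds because at least $q_0\ge7$ columns lie outside each class. A class contains at most $s-7$ columns, whereas there are $s-2u\ge s-6$ free columns. So (c) holds as well, and Theorem 4 applies. ∎

The case $q_0\le6$ of Theorem 1 requires two results on single equations.

**Lemma 12.** *Let $F$ be a diagonal cubic form in $n$ variables with integral coefficients. Then $F$ has a non-trivial integral zero if $n\ge7$. The same holds if $n=6$ and $F$ has a non-trivial zero in every $\mathbb Q_p$.*

*Proof.* The first assertion is due to Baker [1]. For the second, we may suppose that no coefficient vanishes. The pair $F(\mathbf x)=F(\mathbf y)=0$ in twelve variables then has a non-singular solution in every $\mathbb Q_p$. Its columns form two classes of six.

Mark one pair in each class. The total mass is $14$, and outside each class there are six columns of total mass $7$. Theorem 4 therefore gives a non-trivial solution $(\mathbf x,\mathbf y)$. One of $\mathbf x$ and $\mathbf y$ is the required zero. ∎

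*The proof of Theorem 1.* When $s\ge13$, the conclusion follows from [6, Theorem 1]. When $s=12$ and $q_0\ge7$, it follows from Theorem 2. Suppose then that $s=12$ and $q_0\le6$, and that there is a non-singular solution in every $\mathbb Q_p$. After taking linear combinations of the equations and relabelling the variables, we may assume that the second equation involves only $x_1,\dots,x_{q_0}$.

If $q_0\le5$, put these variables equal to zero. The first equation then has at least seven variables left, and Lemma 12 applies.

If $q_0=6$, then $x_1,\dots,x_6$ do not all vanish at a non-singular $p$-adic solution. So the second form has a non-trivial zero in every $\mathbb Q_p$. By Lemma 12 it has a non-trivial integral zero $(z_1,\dots,z_6)$. Put $x_j=z_jy$ for $1\le j\le6$. The second equation is now satisfied, and the first becomes a diagonal cubic equation in the seven variables $y,x_7,\dots,x_{12}$. Lemma 12 provides a non-trivial solution of this equation, and hence of (1.1). ∎
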